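\documentclass{article}
\usepackage{indentfirst,amsfonts,amssymb,amsthm}
\usepackage[leqno]{amsmath}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}
\newtheorem{remk}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Irr}{\mathcal{O}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}

\begin{document}
\title{On Frobenius' theorem for integral fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We first prove that $\gcd(m,\dim(\C))$ divides the $m$-th Frobenius-Schur indicator of the regular object of any integral modular fusion category $\C$. This answers Shimizu's question on Frobenius' theorem for all factorizable semisimple Hopf and quasi-Hopf algebras, and in particular for all Drinfeld doubles. We then find the form that Frobenius' theorem takes in an arbitrary integral fusion category $\A$: the square of the $m$-th indicator is divisible by $\gcd(m,\dim(\A)^2)$, and this is sharp.
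\end{abstract}

\section{Introduction}
All categories and algebras in this paper are defined over $\mathbb{C}$. We write $\Irr(\A)$ for the set of isomorphism classes of simple objects of a fusion category $\A$, and $\ZZ(\A)$ for its Drinfeld center. An integral fusion category always carries the spherical structure in which the dimension $d_X$ of an object $X$ is its Frobenius-Perron dimension \cite[Propositions 8.23, 8.24]{ENO}. Divisibility is understood in the ring of algebraic integers, $\zeta_n$ is a primitive $n$-th root of unity, and $\Z_p$ is the ring of $p$-adic integers.

A theorem of Frobenius \cite{Fr} says that the number of solutions of $g^m=1$ in a finite group $G$ is divisible by $\gcd(m,|G|)$. This number is the $m$-th Frobenius-Schur indicator of the regular representation of $G$, so it has an analogue in every spherical fusion category $\A$, namely
$$\nu_m(\A):=\sum_{V\in\Irr(\A)}d_V\,\nu_m(V).$$
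For a semisimple Hopf or quasi-Hopf algebra $H$ one puts $\nu_m(H):=\nu_m(\mathrm{Rep}(H))$. Following Shimizu \cite{Sh}, we say that Frobenius' theorem holds for $H$ if $m\mid\nu_m(H)$ for every divisor $m$ of $\dim(H)$. He asked whether it holds for every semisimple Hopf algebra.

Shimizu verified this in a number of examples and obtained partial results for group-theoretical categories. Since $\nu_m(D(H))=|\nu_m(H)|^2$ \cite{KMN,Sh}, the Drinfeld doubles are the first general class on which to test the question, and to our knowledge it has been open for them too. For quasi-Hopf algebras the literal statement is false, already in prime dimension, so there the problem is to find the correct divisor. Outside the group-theoretical case, the general results we know of are the following two. The proof of Cauchy's theorem \cite{KSZ,NS2} shows that $\nu_p(\A)$ is not a unit at a prime $p$ dividing $\dim(\A)$. The arithmetic of the higher Gauss sums $\tau_m(\C)=\sum_X d_X^2\theta_X^m$ of a modular fusion category $\C$ is described in \cite{NSW} when $m$ is prime to the order of the twist.

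We solve both problems. In Theorem \ref{main} we show, for every integral modular fusion category $\C$ and every $m\geq1$, that
$$\dim(\C)\cdot\gcd(m,\dim(\C))\quad\text{divides}\quad\tau_m(\C)^2 .$$
It follows that $\gcd(m,\dim(\C))$ divides $\nu_m(\C)$, and that $\gcd(m,\dim(\A)^2)$ divides $\nu_m(\A)^2$ for every integral fusion category $\A$. Both divisors are attained. In particular, Frobenius' theorem holds for all factorizable semisimple Hopf and quasi-Hopf algebras. We also prove it for all semisimple Hopf algebras of square-free exponent. No structural hypothesis, such as being group-theoretical or solvable, is used. Shimizu's question for an arbitrary semisimple Hopf algebra is not settled here, see Remark \ref{left}.

Our first ingredient resembles an argument of Yu \cite[Corollary 3.4]{Yu}, who proved that $2d_X^2$ divides the dimension of a slightly degenerate category. There the orthogonality and the integrality of the characters give a divisibility, and the free action of the fermion on simple objects improves it by a factor $2$. Our count concerns powers of the twist, with a Galois inertia group in place of the fermion (Lemma \ref{free}); counting free orbits of this kind goes back to Frobenius. The second ingredient is the congruence between the trace of a rotation of order $p$ and a dimension, which underlies the proofs of Cauchy's theorem cited above. It is a braided form of the congruence $\psi^p(y)\equiv y^p \pmod p$ for Adams operations. The new step is an operator $\Psi$ that satisfies this congruence and sends the $m$-th power of the twist to essentially its $mp^2$-th power. After a Galois average, each application of $\Psi$ removes a full factor $p$ from the denominators.

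Section \ref{section2} collects what we need about indicators and the modular representation. In Section \ref{section3} we bound the denominators of the powers of the twist, in Proposition \ref{odd} for odd primes and in Proposition \ref{even} for the prime $2$. In Section \ref{section4} we deduce Theorem \ref{main} and its corollaries, and show that they are sharp.

\section{Preliminaries}\label{section2}
We refer to \cite{EGNO} for fusion categories and to \cite{NS1} for Frobenius-Schur indicators.

\begin{prop}[\cite{NS2}, Theorem 4.1; \cite{Sh}, Section 3]\label{indicator}
For a spherical fusion category $\A$ we have $\nu_m(\A)=\tau_m(\ZZ(\A))/\dim(\A)$. For a modular fusion category $\C$ we have $\nu_m(\C)=|\tau_m(\C)|^2/\dim(\C)$.
\end{prop}

Until the end of Section \ref{section3}, $\C$ is an integral modular fusion category of dimension $D$, with twist $\theta$ and $S$-matrix $s_{X,Y}=\mathrm{Tr}(c_{Y,X}c_{X,Y})$. Let $K$ be its Grothendieck ring, $K_\Q=K\otimes\Q$ and $K_{\mathbb C}=K\otimes\mathbb{C}$. We write $[y:X]$ for the coefficient of $X\in\Irr(\C)$ in $y\in K_{\mathbb C}$.

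The characters of $K$ are $\chi_Y(X)=s_{X,Y}/d_Y$, $Y\in\Irr(\C)$, and their values on simple objects are algebraic integers. We identify $K_{\mathbb C}$ with the algebra of functions on $\Irr(\C)$ by setting $y(Y):=\chi_Y(y)$. The orthogonality of the rows of $S$ gives
\begin{equation}\label{coeff}
[y:X]=\frac1D\sum_{Y\in\Irr(\C)}d_Y^2\,y(Y)\,\overline{\chi_Y(X)}.
\end{equation}
For $m\in\Z$ let $x_m\in K_{\mathbb C}$ be the function $Y\mapsto\theta_Y^m$. Then $[x_m:\one]=\tau_m(\C)/D$.

For $y\in K_{\mathbb C}$, let $\Lambda_y$ be the diagonal operator $X\mapsto y(X)X$ on $K_{\mathbb C}$. Put $T:=\Lambda_{x_1}$, so that $T^m=\Lambda_{x_m}$, and let $U$ be the operator of multiplication by $x_1$. By the Verlinde formula $U=S^{-1}TS$. Since $S^2$ commutes with $T$, also $U=STS^{-1}$. Put
$$\fs=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \ft=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad \fu=\fs\ft\fs^{-1}=\begin{pmatrix}1&0\\-1&1\end{pmatrix}.$$
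There is a representation $\rho$ of $SL_2(\Z)$ on $K_{\mathbb C}$ in which $\fs$ acts by a multiple of $S^{\pm1}$ (the sign depends on conventions) and $\rho(\ft)=\omega T$ for a root of unity $\omega$. In either convention $\rho(\fu)=\omega U$.

\begin{theo}[\cite{DLN}, Theorem II]\label{congruence}
Let $\rho$ be such a representation and let $n$ be the order of $\rho(\ft)$. Then $\rho$ factors through $SL_2(\Z/n)$ and has entries in $\Q(\zeta_n)$. For a unit $a$ modulo $n$, let $\sigma_a$ be the automorphism $\zeta_n\mapsto\zeta_n^a$, and define a permutation $\hat a$ of $\Irr(\C)$ by $\sigma_a\circ\chi_Y=\chi_{\hat aY}$. Then $\omega\theta_{\hat aY}=\sigma_a^2(\omega\theta_Y)$, and $\rho(\mathrm{diag}(a,a^{-1}))$ is a signed permutation matrix with underlying permutation $\hat a^{\pm1}$.
\end{theo}

As $\C$ is integral, $\chi_\one$ takes rational values, so every $\hat a$ fixes $\one$. Hence $\omega$ is fixed by all $\sigma_a^2$, that is, $\omega^{24}=1$. After twisting $\rho$ by a character of order dividing $3$, we may assume that $\omega^8=1$. Fix a common multiple $N$ of $n$ and $8D$. For $a\in(\Z/N)^\times$ we have
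\begin{equation}\label{galois}
d_{\hat aY}=d_Y,\qquad\theta_{\hat aY}=\theta_Y^{a^2},\qquad\rho(\mathrm{diag}(a,a^{-1}))\one=\varepsilon(a)\one,
\end{equation}
where $\varepsilon$ is a character with values $\pm1$. The first equality holds because the number $\sum_X|\chi_Y(X)|^2=D/d_Y^2$ is rational.

Let $\sigma_a$ act on elements of $K\otimes\Q(\zeta_N)$ through their coefficients. From (\ref{coeff}) and (\ref{galois}) we get
\begin{equation}\label{conj}
\sigma_a(x_m)=x_{m/a},
\end{equation}
where $m/a$ is computed modulo $N$. In the same way, a function with rational values that is constant on Galois orbits belongs to $K_\Q$.

\begin{lemm}\label{column}
Let $\gamma\in SL_2(\Z/N)$ have first row $(u,b)$ and lower left entry $-c$, where $u$ is a unit. Then $\rho(\gamma)\one=\varepsilon(u)\,\omega^{(b+c)/u}\,x_{c/u}$.
\end{lemm}
\begin{proof}
We have $\gamma=\fu^{c/u}\,\mathrm{diag}(u,u^{-1})\,\ft^{b/u}$. Now use $T\one=\one$, $U^e\one=x_e$ and (\ref{galois}).
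\end{proof}

\begin{theo}[\cite{NS3}, Sections 2 and 5]\label{rotation}
Let $m\geq1$ and $X,Y\in\Irr(\C)$. There is a root of unity $\lambda$ with the following property. For every $V\in\Irr(\C)$, the coefficient $[U^m\Lambda_VU^{-m}(Y):X]$ is the trace of an operator $E$ on a vector space of dimension $[(V^*)^mY:X]$, and $E^m=\lambda\,\mathrm{id}$.
\end{theo}

To compare this with \cite{NS3}, note that $S\Lambda_VS^{-1}$ is multiplication by $V^*$. So the coefficient in question equals
$$\frac1D\sum_{Z,Z'\in\Irr(\C)}\Big(\frac{\theta_Z}{\theta_{Z'}}\Big)^m\,\overline{s_{X,Z}}\;s_{Y,Z'}\,[V^*Z':Z].$$
Up to a root of unity that does not depend on $V$, this is the formula of \cite[Proposition 5.5]{NS3} for the generalized indicator $\nu_{m,1}$ of $V^*$, taken relative to the simple object of $\ZZ(\C)\cong\C\boxtimes\C^{\mathrm{rev}}$ determined by $X$ and $Y$. That indicator is the trace of the rotation of $\mathrm{Hom}(X,(V^*)^{\otimes m}\otimes Y)$, whose $m$-th power is the scalar $(\theta_X/\theta_Y)^{\pm1}$.

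\section{Denominators of the powers of the twist}\label{section3}
In this section we fix a prime $p$ dividing $D$ and a valuation $v$ on $\overline\Q$ with $v(p)=1$. We put $\delta:=v(D)\geq1$. For an element of $K\otimes\overline\Q$, or for a matrix, $v$ denotes the least valuation of a coefficient. Thus $v(yy')\geq v(y)+v(y')$.

Write $N=N_pN'$, where $N_p$ is a power of $p$ and $p\nmid N'$. Let $\eta_Y$ be the $p$-part of the root of unity $\theta_Y$. For $c\in\Z_p$ and $b\in\Z$ define functions
$$z_c(Y):=\eta_Y^c,\qquad w_b(Y):=(\theta_Y/\eta_Y)^b .$$
Each of them is of the form $x_m$, and $x_m=z_mw_m$. We map $\Z_p^\times$ to the residues in $(\Z/N)^\times$ that are $1$ modulo $N'$. They form the inertia group at $p$, so the corresponding $\sigma_a$ preserve $v$. By (\ref{conj}), the coefficients of $z_c$ lie in $\Q(\zeta_{N_p})$, those of $w_b$ lie in $\Q(\zeta_{N'})$, and $\sigma_a(z_c)=z_{c/a}$ for $a\in\Z_p^\times$.

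Choose an integer $j$ with $j\equiv0\pmod{N_p}$ and $jp\equiv1\pmod{N'}$, and define a linear operator on $K_{\mathbb C}$ by
$$\Psi(y):=T^jU^p\Lambda_yU^{-p}(\one).$$

\begin{lemm}\label{frob}
Let $y=\sum_Vy_VV$ with $v(y)\geq0$.
\begin{description}
\item[(1)] $v(U^m\Lambda_yU^{-m})\geq0$ for all $m\geq1$. In particular $v(\Psi(y))\geq0$.
\item[(2)] If $v(\sum_Vy_VV^p)\geq1$, then $v(U^p\Lambda_yU^{-p})>0$ and $v(\Psi(y))>0$. If $p=2$, both valuations are at least $1$.
\end{description}
\end{lemm}
\begin{proof}
Part (1) is immediate from Theorem \ref{rotation}. For (2), fix $X,Y$ and a $p$-th root $\mu$ of $\lambda$. Every eigenvalue of $E$ is congruent to $\mu$ modulo $1-\zeta_p$. Hence the $(X,Y)$ entry of $U^p\Lambda_yU^{-p}$ is congruent to $\mu\,[\sum_Vy_V(V^*)^pY:X]$ modulo $1-\zeta_p$. This number has valuation at least $1$ by hypothesis, and $v(1-\zeta_p)=1/(p-1)$.
\end{proof}

\begin{coro}\label{gain}
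Let $y\in K_\Q$ and $A\in\Z$, with $v(y)\geq-A$ and $v(y^p)\geq1-pA$. If $p=2$ or $\Psi(y)\in K_\Q$, then $v(\Psi(y))\geq1-A$.
\end{coro}
\begin{proof}
Write $p^Ay=\sum y_VV$. By Fermat's little theorem, $\sum y_VV^p\equiv(p^Ay)^p\equiv0\pmod p$. Apply Lemma \ref{frob}(2), and note that rational numbers have integer valuations.
\end{proof}

\begin{lemm}\label{cable}
Put $c^+:=cp^2/(1+cp)$ for $c\in\Z_p$. Then
$$\Psi(w_b)=w_{bp^2},\qquad\Psi(z_c)=\xi(c)\,z_{c^+},$$
where $\xi(c)$ is a root of unity. If $p$ is odd, then $\xi(c)=1$. If $p=2$, then $\xi(c)$ depends only on $c$ modulo $4$, and $\xi(3)=\pm\xi(1)$.
\end{lemm}
\begin{proof}
Let $l=1-jp$, so that $l\equiv1\pmod{N_p}$ and $l\equiv0\pmod{N'}$. We have $\Psi(x_m)=\omega^{-j-m}\rho(\gamma)\one$, where
$$\gamma=\ft^j\fu^p\ft^m\fu^{-p}=\begin{pmatrix}u&j+ml\\-mp^2&1-mp\end{pmatrix},\qquad u=1+mpl.$$
Here $u\equiv1+mp\pmod{N_p}$ and $u\equiv1\pmod{N'}$, so $u$ is a unit. By Lemma \ref{column},
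$$\Psi(x_m)=\varepsilon(u)\,\omega^e\,x_{mp^2/u},\qquad e=(j+ml+mp^2)/u-j-m .$$
If $p$ is odd, then $u$ is a square modulo $N$ and $8\mid N'$. So $\varepsilon(u)=1$ and $e\equiv m(p^2-1)\equiv0\pmod 8$.

If $p=2$, then $8\mid N_p$ and $1/u\equiv u\pmod 8$, so $e\equiv4m+2m^2\pmod8$. This is $0$ for even $m$ and $6$ for odd $m$. The sign $\varepsilon(u)$ depends only on $u$ modulo $8$, hence only on $m$ modulo $4$, and it is $1$ when $4\mid m$.

The lemma follows by taking $m\equiv0\pmod{N_p}$ for $w_b$, and $m\equiv0\pmod{N'}$ for $z_c$.
\end{proof}

We first show that the prime-to-$p$ part of the twist has no denominators at $p$. For Drinfeld doubles of finite groups this also follows from Brauer's characterization of characters.

\begin{prop}\label{unram}
We have $v(w_b)\geq0$ for all $b$. Consequently $v(w_by)=v(y)$ for all $y$.
\end{prop}
\begin{proof}
Put $\beta:=-\min_bv(w_b)$. It is an integer, because $p$ is unramified in $\Q(\zeta_{N'})$. Suppose $\beta\geq1$. Fix $b$, and put $y=p^\beta w_b=\sum y_VV$ and $y'=p^\beta w_{bp}$. By (\ref{conj}), the Frobenius automorphism of $\Q(\zeta_{N'})$ at $p$ sends $y'$ to $y$. Therefore
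$$\sum_Vy_VV^p\equiv(y')^p=p^{p\beta}w_{bp^2}\equiv0\pmod p.$$
By Lemmas \ref{frob} and \ref{cable}, $v(w_{bp^2})>-\beta$. As $bp^2$ runs over all residues modulo $N'$, this contradicts the definition of $\beta$. The second claim holds because $w_{-b}$ is the inverse of $w_b$.
\end{proof}

Let $H\subseteq\Z_p^\times$ be the subgroup of squares, with its Haar probability measure, and put
$$\bar z_c:=\int_Hz_{ca}\,da .$$
This is in effect a finite average, and $\bar z_c$ is obtained from $z_c$ by averaging each coefficient over its conjugates under $H$. So the coefficients of $\bar z_c$ lie in the fixed field $F$ of $H$ in $\Q(\zeta_{N_p})$. For odd $p$ we have $F=\Q(g)$, where $g^2=\pm p$, and for $p=2$ we have $F=\Q(\zeta_8)$. Elements $\bar z_c$ with the same $v(c)$ are conjugate, so $v(\bar z_c)$ depends only on $v(c)$.

The map $c\mapsto c/(1+cp)$ is an isometric bijection of $\Z_p$ that maps cosets of $H$ onto cosets of $H$, and $\xi$ is constant on these cosets. Hence
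\begin{equation}\label{psibar}
\Psi(\bar z_c)=\xi(c)\,\bar z_{c^+}.
\end{equation}
Our aim is the following bound, for nonzero $c\in\Z_p$:
\begin{equation}\label{bound}
v(\bar z_c)\geq-\tfrac12\max(\delta-v(c),\,0).
\end{equation}
Since $v(c^+)=v(c)+2$, an induction based on (\ref{psibar}) needs two initial cases.

\begin{lemm}\label{base}
The bound (\ref{bound}) holds when $v(c)\leq1$.
\end{lemm}
\begin{proof}
The average of a root of unity of $p$-power order over $1+p\Z_p$ (over $1+8\Z_2$ if $p=2$) is itself or $0$. This subgroup has index prime to $p$ in $H$. So averaging over $H$ preserves the $v$-integers of $\Q(\zeta_{N_p})$. It is also $F$-linear, and $F$ contains an element of valuation $\frac12$. Therefore, for $r\in\frac12\Z$, the inequality $v(z_c)\geq r$ implies $v(\bar z_c)\geq r$.

Let $R=\sum_Xd_XX$. By orthogonality, $R(\one)=D$ and $R(Y)=0$ for $Y\neq\one$. Hence the $(X,Y)$ entry of $U^m\Lambda_RU^{-m}$ is $D\,[x_m:X]\,[x_{-m}:Y^*]$. By Proposition \ref{unram}, $v(x_{\pm m})=v(z_{\pm m})=v(z_m)$, so
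$$v(U^m\Lambda_RU^{-m})=\delta+2v(z_m).$$
Taking $m=1$ in Lemma \ref{frob}(1) settles the case $v(c)=0$.

Now let $v(c)=1$. We have $\sum_Xd_XX^p\equiv R^p=D^{p-1}R\equiv0\pmod p$, so Lemma \ref{frob}(2) applies with $m=p$. For $p=2$ it gives $v(z_c)\geq-(\delta-1)/2$, as required. For odd $p$ it gives $v(z_c)>-\delta/2$, and we check that averaging keeps this inequality strict.

Let $i\in N'\Z$, and take an integer $m$ with $m\equiv c\pmod{N_p}$ and $m\equiv0\pmod{N'}$. Lemma \ref{column}, applied to $\ft^i\fu^m$, shows that $T^i(z_c)=z_{c/(1-ic)}$. Average this over $i$. On the right we get the average of $z_{ca}$ over $a\in1+p\Z_p$. On the left we get $z_c$ with the coefficients of all $X$ with $\eta_X\neq1$ replaced by $0$. Thus $\bar z_c$ is the mean of $(p-1)/2$ elements of valuation greater than $-\delta/2$, and so $v(\bar z_c)>-\delta/2$. All valuations of nonzero elements of $F$ lie in $\frac12\Z$, whence $v(\bar z_c)\geq-(\delta-1)/2$.
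\end{proof}

Let $e_c\in K_\Q$ be the characteristic function of the set of $Y$ with $\eta_Y^c=1$. Formula (\ref{coeff}) gives $v(e_c)\geq-\delta$. The action of the inertia group improves this.

\begin{lemm}\label{free}
If $p$ is odd and $k=v(c)\leq\delta$, then $v(e_c)\geq k-\delta$.
\end{lemm}
\begin{proof}
By (\ref{coeff}), $D\,[1-e_c:X]$ is the sum of $d_Y^2\,\overline{\chi_Y(X)}$ over those $Y$ for which $\eta_Y$ has order at least $p^{k+1}$. The group $1+p\Z_p$ permutes these $Y$. By (\ref{galois}), the stabilizer of each of them lies in $1+p^{k+1}\Z_p$, so every orbit has size divisible by $p^k$. The sum over the orbit of $Y$ is the size of the orbit, times $d_Y^2$, times the average of the conjugates of $\overline{\chi_Y(X)}\in\Z[\zeta_N]$ under $1+p\Z_p$. This average lies in $\Z[\zeta_N]$, as the average of each root of unity is itself or $0$. Hence $v(1-e_c)\geq k-\delta$.
\end{proof}

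\begin{prop}\label{odd}
The bound (\ref{bound}) holds when $p$ is odd.
\end{prop}
\begin{proof}
The average over $H$ of a root of unity of order $1$, $p$, or $p^i$ with $i\geq2$, is respectively $1$, $(-1\pm g)/(p-1)$, or $0$. So $\bar z_c=a_c+g\,b_c$, where
$$a_c=e_c-\frac{1}{p-1}(e_{cp}-e_c)$$
and the function $b_c$ takes only the values $0$ and $\pm1/(p-1)$. Both functions are constant on Galois orbits, so $a_c,b_c\in K_\Q$. If $a$ is a non-square unit, then $\bar z_{ca}=a_c-g\,b_c$. Since $\bar z_{c^+}=\bar z_{cp^2}$, formula (\ref{psibar}) gives
$$\Psi(a_c)=a_{cp^2},\qquad\Psi(b_c)=b_{cp^2}.$$

Put $h=\max(\delta-v(c),0)$, $A=\lfloor h/2\rfloor$ and $B=\lceil h/2\rceil$. The bound (\ref{bound}) for $c$ says exactly that $v(a_c)\geq-A$ and $v(b_c)\geq-B$. Assume it. By Lemma \ref{base}, it suffices to deduce the bound for $cp^2$, that is,
$$v(a_{cp^2})\geq-\max(A-1,0),\qquad v(b_{cp^2})\geq-\max(B-1,0).$$
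If $A=0$ the first inequality follows from Lemma \ref{frob}(1), and if $B=0$ so does the second.

Let $B\geq1$. We have $b_c^p=(p-1)^{1-p}b_c$, so $v(b_c^p)\geq-B\geq1-pB$. Corollary \ref{gain} gives $v(b_{cp^2})\geq1-B$.

Let $A\geq1$, so that $h=\delta-v(c)\geq2$. We have
$$a_c^p=e_{cp}+\big((1-p)^{-p}-1\big)(e_{cp}-e_c),$$
and the scalar in this formula is divisible by $p$. By Lemma \ref{free}, $v(a_c^p)\geq1-h$. Since $h\leq2A+1\leq pA$, Corollary \ref{gain} gives $v(a_{cp^2})\geq1-A$.
\end{proof}

\begin{prop}\label{even}
The bound (\ref{bound}) holds when $p=2$.
\end{prop}
\begin{proof}
Write $\zeta=\zeta_8$ and $i=\zeta^2$. For $0\leq r\leq3$, let $f_{c,r}$ be the function equal to $\pm1$ at those $Y$ with $\eta_Y^c=\pm\zeta^r$, and to $0$ elsewhere. These functions are constant on Galois orbits, so they lie in $K_\Q$, and $\bar z_c=\sum_r\zeta^rf_{c,r}$.

Put $h=\max(\delta-v(c),0)$. An element $\sum_ry_r\zeta^r$ with $2$-integral rational $y_r$ has valuation at least $\frac12$ if and only if $y_0-y_2$ and $y_1-y_3$ are even. So the bound (\ref{bound}) for $c$ is equivalent to
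\begin{equation}\label{components}
v(f_{c,r})\geq-\lceil h/2\rceil,\qquad v(f_{c,0}\pm f_{c,2}),\ v(f_{c,1}\pm f_{c,3})\geq-\lfloor h/2\rfloor .
\end{equation}
Let $k=v(c)$, and assume the bound for all valuations up to $k+1$. By Lemma \ref{base} and (\ref{psibar}), it suffices to prove that $v(\Psi(\bar z_c))\geq-\frac12\max(h-2,0)$. For $h=0$ this is Lemma \ref{frob}(1). So let $h\geq1$, and put $A=\lceil h/2\rceil$ and $f_r=f_{c,r}$.

\smallskip
\emph{Step 1: the idempotents.} We claim that $v(e_{c'})\geq-\max(\delta-v(c'),1)$ whenever $v(c')\leq k+2$. For $v(c')=0$ this follows from (\ref{coeff}). Suppose it holds for some $c'$ with $v(c')\leq k+1$, and put $h'=\max(\delta-v(c'),0)$. From $e_{2c'}=2e_{c'}-f_{c',0}$ we get
$$v(e_{2c'})\geq\min\big(1-\max(h',1),\,-\lceil h'/2\rceil\big)\geq-\max(h'-1,1).$$
The claim follows by induction. In particular,
\begin{equation}\label{idem}
v(e_{2c})\geq-\max(h-1,1)\geq1-2A,\qquad v(e_{4c})\geq-\max(h-2,1)\geq1-2A .
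\end{equation}

\emph{Step 2: $f_0$ and $f_2$.} We have $f_0^2=e_{2c}$ and $f_2^2=e_{4c}-e_{2c}$. By (\ref{idem}) and Corollary \ref{gain}, both $\Psi(f_0)$ and $\Psi(f_2)$ have valuation at least $1-A$.

Let $\kappa$ be the nontrivial character modulo $4$. Evaluating at each $Y$, we see that
$$f_0=\int_{\Z_2^\times}z_{ca}\,da,\qquad if_2=\int_{\Z_2^\times}\kappa(a)\,z_{ca}\,da .$$
By Lemma \ref{cable}, the function $a\mapsto\xi(ca)/\xi(c)$ is either $1$ or $\kappa$. As $a$ runs over $\Z_2^\times$, the element $(ca)^+$ is uniformly distributed in $4c\,\Z_2^\times$. So $\xi(c)f_{4c,0}$ equals either $\Psi(f_0)$ or $\Psi(if_2)$, and
\begin{equation}\label{f4c}
v(f_{4c,0})\geq1-A .
\end{equation}

\emph{Step 3: $f_1$ and $f_3$.} Comparing values according to whether $\eta_Y^{2c}$ is $1$, $-1$, $i$, $-i$ or none of these, we find
$$2f_1^2=2e_{2c}-(f_{2c,0}-f_{2c,2})-f_{4c,0},\qquad 2f_3^2=2e_{2c}-(f_{2c,0}+f_{2c,2})-f_{4c,0}.$$
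By (\ref{components}) for $2c$, the middle terms have valuation at least $-\lfloor(h-1)/2\rfloor=1-A$. Together with (\ref{idem}) and (\ref{f4c}), this gives $v(f_1^2),v(f_3^2)\geq1-2A$. By Corollary \ref{gain} and Step 2, $v(\Psi(f_r))\geq1-A$ for all $r$. Hence $v(\Psi(\bar z_c))\geq1-A$, which is the required bound if $h$ is even or $h=1$.

\smallskip
\emph{Step 4: odd $h\geq3$.} Put $B=A-1\geq1$, so that $h=2B+1$. Let $g_0=f_0-f_2$ and $g_1=f_1-f_3$. By (\ref{components}), both have valuation at least $-B$. Their squares are
$$g_0^2=e_{4c},\qquad g_1^2=e_{8c}-e_{4c}=e_{4c}-f_{4c,0},$$
which have valuation at least $1-2B$ by (\ref{idem}) and (\ref{f4c}). So $v(\Psi(g_0)),v(\Psi(g_1))\geq1-B$ by Corollary \ref{gain}. Finally,
$$\bar z_c=g_0+\zeta g_1+(1+i)(f_2+\zeta f_3),$$
and therefore $v(\Psi(\bar z_c))\geq\min(1-B,\tfrac12+1-A)=-\tfrac12(h-2)$.
\end{proof}

\section{Frobenius' theorem for integral fusion categories}\label{section4}
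In this section we pass from the bound (\ref{bound}) to Gauss sums and indicators.

\begin{theo}\label{main}
Let $\C$ be an integral modular fusion category of dimension $D$, and let $m\geq1$.
\begin{description}
\item[(1)] $D\cdot\gcd(m,D)$ divides $\tau_m(\C)^2$.
\item[(2)] If a prime $p$ does not divide the order of $T^m$, then the $p$-part of $D$ divides $\tau_m(\C)$.
\end{description}
\end{theo}
\begin{proof}
The number $\tau_m(\C)$ is an algebraic integer. So it is enough to check both claims at each valuation $v$ lying over a prime $p\mid D$, and we use the notation of Section \ref{section3}.

For $a\in\Z_p^\times$, reindex the sum defining $\tau_m(\C)$ by the permutation $\hat a$. By (\ref{galois}), this gives $[z_mw_m:\one]=[z_{ma^2}w_m:\one]$. Averaging over $a$, we obtain
$$\frac{\tau_m(\C)}{D}=[z_mw_m:\one]=[\bar z_mw_m:\one].$$
Propositions \ref{unram}, \ref{odd} and \ref{even} now show that
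$$2v(\tau_m(\C))\geq2\delta-\max(\delta-v(m),0)=\delta+\min(\delta,v(m)),$$
which is (1). Under the hypothesis of (2) we have $z_m=\one$. Then $\tau_m(\C)/D=[w_m:\one]$ has non-negative valuation by Proposition \ref{unram}.
\end{proof}

\begin{coro}\label{modular}
Let $\C$ be an integral modular fusion category. Then $\gcd(m,\dim(\C))$ divides $\nu_m(\C)$ for all $m\geq1$.
\end{coro}
\begin{proof}
By Theorem \ref{main}(1), both $\tau_m(\C)$ and its complex conjugate are divisible by $\sqrt{D\cdot\gcd(m,D)}$. Apply Proposition \ref{indicator}.
\end{proof}

\begin{coro}\label{fusion}
Let $\A$ be an integral fusion category and let $m\geq1$. Then $\gcd(m,\dim(\A)^2)$ divides $\nu_m(\A)^2$. If $e$ is the order of the twist of $\ZZ(\A)$ and a prime $p$ does not divide $e/\gcd(e,m)$, then the $p$-part of $\dim(\A)$ divides $\nu_m(\A)$.
\end{coro}
\begin{proof}
The center $\ZZ(\A)$ is an integral modular fusion category of dimension $\dim(\A)^2$. Apply Theorem \ref{main} to it, and use Proposition \ref{indicator}.
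\end{proof}

\begin{coro}\label{hopf}
Frobenius' theorem holds for the following algebras:
\begin{description}
\item[(1)] factorizable semisimple Hopf and quasi-Hopf algebras, and in particular the Drinfeld double of every semisimple Hopf or quasi-Hopf algebra;
\item[(2)] semisimple Hopf algebras of square-free exponent.
\end{description}
\end{coro}
\begin{proof}
In case (1) the category of representations is integral and modular, so Corollary \ref{modular} applies. In case (2) the order $e$ of the twist of $\ZZ(\mathrm{Rep}(H))$ is the exponent of $H$ \cite{EG,NS2}. If $m\mid\dim(H)$, then no prime factor of $m$ divides $e/\gcd(e,m)$. So $m\mid\nu_m(H)$ by Corollary \ref{fusion}.
\end{proof}

\begin{example}\label{sharp}
Let $n$ be odd, and let $\C$ be the pointed modular fusion category on $\Z/n^2$ with twist $\theta_x=\zeta_{n^2}^{x^2}$. The evaluation of quadratic Gauss sums gives $|\tau_m(\C)|^2=n^2\gcd(m,n^2)$. Hence $\nu_m(\C)=\gcd(m,\dim(\C))$ for every $m$.

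The subgroup generated by $n$ is Lagrangian, so $\C\cong\ZZ(\A)$ for a pointed fusion category $\A$ of dimension $n$. Then $|\nu_m(\A)|^2=\gcd(m,\dim(\A)^2)$ for every $m$. Thus the divisors in Theorem \ref{main}(1), Corollary \ref{modular} and Corollary \ref{fusion} are all attained. For $m=n=p$ we get $|\nu_p(\A)|=\sqrt p$, which is the failure of Frobenius' theorem for quasi-Hopf algebras mentioned in the introduction.
\end{example}

\begin{remk}
Integrality cannot be weakened to weak integrality. An Ising category is modular of dimension $4$, and its second indicator $2\pm\sqrt2$ is not divisible by $2$.
\end{remk}

\begin{remk}\label{left}
Let $H$ be an arbitrary semisimple Hopf algebra and let $m\mid\dim(H)$. Corollary \ref{fusion} proves that $\sqrt m$ divides $\nu_m(H)$. It gives the full $p$-part of $m$ at every prime $p$ for which the $p$-part of the exponent of $H$ divides $m$. We have not proved that $m\mid\nu_m(H)$ in general. By Example \ref{sharp}, a proof of this would have to use the fiber functor, which plays no role in our argument.
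\end{remk}

\begin{thebibliography}{99}
\bibitem{DLN} C. Dong, X. Lin and S.-H. Ng, Congruence property in conformal field theory, Algebra Number Theory \textbf{9} (2015), 2121-2166.
\bibitem{EG} P. Etingof and S. Gelaki, On the exponent of finite-dimensional Hopf algebras, Math. Res. Lett. \textbf{6} (1999), 131-140.
\bibitem{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, Tensor categories, Mathematical Surveys and Monographs \textbf{205}, Amer. Math. Soc., 2015.
\bibitem{ENO} P. Etingof, D. Nikshych and V. Ostrik, On fusion categories, Ann. of Math. \textbf{162} (2005), 581-642.
\bibitem{Fr} G. Frobenius, Verallgemeinerung des Sylow'schen Satzes, Sitzungsber. Preuss. Akad. Wiss. Berlin (1895), 981-993.
\bibitem{KMN} Y. Kashina, S. Montgomery and S.-H. Ng, On the trace of the antipode and higher indicators, Israel J. Math. \textbf{188} (2012), 57-89.
\bibitem{KSZ} Y. Kashina, Y. Sommerh\"auser and Y. Zhu, On higher Frobenius-Schur indicators, Mem. Amer. Math. Soc. \textbf{181} (2006), no. 855.
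\bibitem{NS1} S.-H. Ng and P. Schauenburg, Higher Frobenius-Schur indicators for pivotal categories, Contemp. Math. \textbf{441} (2007), 63-90.
\bibitem{NS2} S.-H. Ng and P. Schauenburg, Frobenius-Schur indicators and exponents of spherical categories, Adv. Math. \textbf{211} (2007), 34-71.
\bibitem{NS3} S.-H. Ng and P. Schauenburg, Congruence subgroups and generalized Frobenius-Schur indicators, Comm. Math. Phys. \textbf{300} (2010), 1-46.
\bibitem{NSW} S.-H. Ng, A. Schopieray and Y. Wang, Higher Gauss sums of modular categories, Selecta Math. (N.S.) \textbf{25} (2019), Paper No. 53.
\bibitem{Sh} K. Shimizu, Some computations of Frobenius-Schur indicators of the regular representations of Hopf algebras, Algebr. Represent. Theory \textbf{15} (2012), 325-357, arXiv:1002.4086.
\bibitem{Yu} Z. Yu, On slightly degenerate fusion categories, J. Algebra \textbf{559} (2020), 408-431.
\end{thebibliography}
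\end{document}
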